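# Rogue-like waves in large reaction-diffusion systems: A proof of memoryless spiking from deterministic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Meinhardt's model suggest that the rogue-like spikes following a subcritical Turing instability form a memoryless process. We prove a limit theorem of this kind, for that model and for a general class of reaction-diffusion systems with bounded solutions. On a ring of length $L\to\infty$, a single solution started from a small random perturbation has independent uniform spike locations and, after scaling by the current rate, independent exponential waiting times. On a fixed time interval the only requirement is that a spike can occur. The law persists to times growing as a power of $L$, provided spiking does not die out and nearly simultaneous neighbors are counted once. The limiting distribution of separations is triangular rather than Gamma. No chaos or mixing is assumed.

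**A deterministic medium can emit large localized bursts whose timing appears random. For reaction-diffusion systems the evidence has come from fitted histograms. Here the statistics are derived from the equations, without fitting parameters. The derivation separates two effects: the instability produces the bursts and sets their rate, while the size of the domain erases the memory between one burst and the next.**

Rogue waves are large events that arrive with little warning. Knobloch and Yochelis [1] found such events in Meinhardt's activator-inhibitor-substrate model [2], just beyond a subcritical Turing bifurcation. On a ring of length 200 they fitted the intervals $\Delta t$ between successive spikes by an exponential distribution, and the separations $\Delta x$ by a Gamma distribution. They inferred memoryless spiking with lateral inhibition. Their later work [3] relates the spiking to a nearby saddle-node-infinite-period bifurcation, but does not derive these statistics. Exponential waiting times also occur in extended lasers [4].

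Existing theorems do not cover this situation. Poisson laws for dynamical systems usually concern shrinking targets and require decay of correlations [5]. The Palm–Khintchine–Grigelionis theorem [6] concerns a superposition of independent sparse sequences, and gives exponential intervals when their combined rate is locally constant. In a deterministic medium nothing obviously prevents spike times from concentrating on scales finer than the mean interval, which is of order $1/L$. The question is whether such concentration can be excluded without knowing the attractor. We show that it can.

The model is

$$
\begin{aligned}
A_t&=cSA^2/H-\mu A+\rho_AY+D_AA_{xx},\\
H_t&=cSA^2-\nu H+\rho_HY+D_HH_{xx},\\
S_t&=c_0-\gamma S-\varepsilon YS+D_SS_{xx},\\
Y_t&=dA-eY+Y^2/(1+fY^2)+D_YY_{xx}.
\end{aligned}\tag{1}
$$

We use the values of Ref. [1]: $c=0.002$, $\mu=0.16$, $\rho_A=0.005$, $\nu=0.04$, $c_0=\gamma=0.02$, $\varepsilon=e=0.1$, $d=0.008$, $f=10$, and $(D_A,D_H,D_S,D_Y)=(10^{-3},0.02,0.01,10^{-7})$. Rogue-like waves were reported for $0.99005\lesssim10^5\rho_H\lesssim1.0011$, on a uniform background $\mathbf P_*$ that has $Y_*\approx0.89$.

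Our results apply to any system

$$\mathbf P_t=D\mathbf P_{xx}+\mathbf F(\mathbf P),\tag{2}$$

with $D$ positive and diagonal and first component $A$, that satisfies the following condition.

**(H)** $\mathbf F$ is real analytic near a constant state $\mathbf P_*$. All solutions on the line that start uniformly close to $\mathbf P_*$ remain for $t\ge0$ in one compact convex set, near which $\mathbf F$ is smooth.

Appendix A proves (H) for (1), for every $\rho_H>0$ and every positive $\mathbf P_*$ with $Y_*>1/2$.

Randomness enters only through the initial condition,

$$\mathbf P(x,0)=\mathbf P_*+\kappa\sum_{j\in\mathbb Z}\chi(x-j)\sum_{k\in\mathbb Z}a_k\,\xi_{jk}\,e_k(x-j),\qquad a_k=\frac{\mathrm e^{-\sqrt{|k|}}}{(1+|k|)^4}.\tag{3}$$

Here $e_k(y)=\cos(\pi ky/2)$ for $k\ge0$ and $\sin(\pi|k|y/2)$ for $k<0$. The cutoff $\chi$ is supported in $[-1,1]$, satisfies $\sum_j\chi(x-j)=1$, and has Fourier transform $O(\exp(-|k|^{2/3}))$. A Gevrey partition of unity has these properties. Each field has its own coefficients $\xi_{jk}$, and we suppress the field index. The coefficients are independent, with a common $C^2$ density $\varrho$ that is positive on $(-1,1)$ and zero elsewhere. On a ring of integer length $L$ they are $L$-periodic in $j$. The amplitude $\kappa>0$ is any sufficiently small fixed number.

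As in Ref. [1], a spike is located at its maximum in space and time. Fix a height $A_0$ and a margin $b>0$. At a critical point of $A(x,t)$ let

$$q=\min\{A-A_0,\,-\Lambda\},$$

where $\Lambda$ is the larger eigenvalue of the Hessian. The point is a *spike* if $q>b$.

Neighboring spikes might lock together at late times, so we first decluster them, as is customary for extremes [7]. Set

$$\ell=\lfloor L^{1/10}\rfloor,\qquad M=\lfloor L/\ell\rfloor,\qquad\delta=bL^{-3/4}.$$

Divide the ring into $M$ arcs of length $\ell$, the last one absorbing the remainder. A spike is *recorded* unless another occurred in the same arc less than $\delta$ earlier. Simultaneous spikes in an arc count once. A Poisson process of bounded rate would lose only a fraction $O(\ell\delta)\to0$ of its points under this rule.

Choose a window $W\subset[1,L^{1/20}]$, an interval of length $|W|\ge1$, and consider the bins $I=[i\delta,(i+1)\delta)$ contained in it. Let $n_I$ be the number of recorded spikes in $I$, and $N=\sum_In_I$. Order the spikes $(x_n,t_n)$ of a bin by time, with $0\le x_n<L$, and form the vectors

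$$\Big(\frac{x_n}{L},\dots,\frac{x_{n+m}}{L};\ g_n,\dots,g_{n+m-1}\Big),\qquad g_n=\frac{n_I}{\delta}(t_{n+1}-t_n).$$

Let $K_I$ be the supremum distance between their empirical distribution function and that of $m+1$ uniform variables on $[0,1]$ and $m$ unit exponential variables, all independent. Put $K_I=1$ if $n_I\le m$.

**Theorem 1.** *Assume (H). For almost every $b>0$ and every $m\ge1$, as $L\to\infty$ and uniformly in $W$,*

$$\mathbb E\sum_In_IK_I+\mathbb E\sum_I|n_I-\mathbb En_I|=o\big(\mathbb EN+L^{29/30}|W|\big).\tag{4}$$

*In particular, if the mean rate $\mathbb EN/(L|W|)$ is at least $L^{-1/30}$, then $N/\mathbb EN\to1$ and $N^{-1}\sum_In_IK_I\to0$ in probability.*

Thus a typical single run has the local statistics of a Poisson process, for any number of consecutive spikes. On a fixed window neither declustering nor a rate assumption is needed.

**Theorem 2.** *Assume (H), take $b$ as in Theorem 1, and fix $W$. Exactly one of the following holds.*

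1. *No choice of coefficients $\xi_{jk}\in[-1,1]$ produces a spike in the interior of $W$.*
2. *The mean rate is bounded below by a positive constant for large $L$. The expected number of unrecorded spikes in $W$ is $O(L^{7/20})$, and the conclusions of Theorem 1 hold for the sequence of all spikes.*

One spiking solution of the form (3), on a ring of any integer length, therefore suffices. Moreover, every sufficiently small bounded perturbation of an equilibrium $\mathbf P_*$ takes the form (3) after a short time (Appendix E). Hence if arbitrarily small perturbations lead to spikes with $A_0>A_*$, as the simulations of (1) indicate, the second case holds on a suitable window however weak the noise.

The theorems determine both histograms studied in Ref. [1]. Put $\lambda_I=\mathbb En_I/(L\delta)$, and suppose the mean rate is at least $L^{-1/30}$. Up to errors that vanish in probability, the fractions of successive pairs in the whole window are

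$$\operatorname{Frac}(\Delta t>\tau)=\frac{\sum_I\lambda_I\mathrm e^{-L\lambda_I\tau}}{\sum_I\lambda_I},\qquad \operatorname{Frac}(\Delta x>yL)=(1-y)^2,\tag{5}$$

where $\Delta x=|x_{n+1}-x_n|$ and $0\le y\le1$. To obtain (5), average the laws of the bins. At most one pair per bin straddles an edge, and $n_I$ may be replaced by $\mathbb En_I$ because $n\mapsto n\mathrm e^{-n\tau/\delta}$ is 1-Lipschitz.

A steady rate thus gives a single exponential, while a varying rate gives a mixture. In either case the separations have the triangular density

$$2(L-\Delta x)/L^2,\qquad 0\le\Delta x\le L.\tag{6}$$

No Gamma distribution can be this limit. The shape comes from cutting the ring at $x=0$, since the distance measured around the ring is uniform on $[0,L/2]$. At $L=200$, Eq. (6) has mean $66.7$ and standard deviation $47.1$. The Gamma fit in Ref. [1], with shape $1.83$ and scale $37.3$, has mean $68.2$ and standard deviation $50.5$. That fit vanishes at $\Delta x=0$, where (6) is largest, and was reported to underestimate small separations. Any lateral inhibition of fixed range has vanishing weight in the limit.

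The proof splits the ring into nearly independent pieces, following the scheme of Molchanov and Minami for random spectra [8]. The main new step is Lemma 2, which plays the role of Wegner's estimate [9]. Advancing a solution slightly in time can be imitated, with exponential accuracy, by changing polynomially many initial coefficients. The spike rate is therefore nearly constant across most bins, even at times far beyond $\log L$, when exponential sensitivity would defeat a direct estimate. The analogue of Minami's estimate, which excludes coincidences in Theorem 2, comes from backward uniqueness.

In summary, memoryless spiking is a theorem for large reaction-diffusion systems, and it includes the joint independence of intervals and locations. It is not evidence of chaos. For example, $z_t=z_{xx}+(\mathrm i-1)z$ with $A=\operatorname{Re}z$ is linear and globally damped. Its solutions $A\propto\mathrm e^{-(1+\pi^2/4)t}\cos t\,\cos(\pi x/2)$ have nondegenerate maxima, so the second case of Theorem 2 applies with $A_0=0$, small $b$ and a suitable window.

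Some questions remain open. We do not prove that (1) produces large spikes or sustains their rate. Those facts rest on simulations [1,3]. We do not treat $t\to\infty$ at fixed $L$, or claim independence between different bins. The exponents are not optimized, and the long runs at $L=200$ lie outside the proven range, so the comparison above is only indicative.

## DATA AVAILABILITY

No data were generated. The fitted values are quoted from Ref. [1].

## Appendix A: Uniform bounds for Meinhardt's model

Bounds for related systems on bounded domains are known [10]. We obtain a bound independent of the domain by comparing heat kernels, a device used in Ref. [11].

Data close to $\mathbf P_*$ have all components at most some $B\ge1$, and satisfy

$$A\ge0,\qquad H\ge H_0,\qquad0\le S\le B,\qquad Y\ge\tfrac12,$$

for some $0<H_0\le\rho_H/(2\nu)$. The displayed inequalities persist by the maximum principle, since the kinetics point inward on each face. In particular, at $Y=1/2$ the $Y$ kinetics are at least $1/14-1/20>0$.

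Let $\Theta=cSA^2/H$ and $Z=\log(H/H_0)\ge0$. Then

$$Z_t-D_HZ_{xx}+\mu Z=\Theta-\nu+\rho_HY/H+D_HZ_x^2+\mu Z\ge\Theta-\nu .$$

Writing $G_A,G_H$ for the heat kernels of $A$ and $H$, Duhamel's formula gives

$$\int_0^t\mathrm e^{-\mu(t-s)}G_H(t-s)*\Theta(s)\,ds\le Z+\nu/\mu .$$

Since $D_H=20D_A$, we have $G_A\le\sqrt{20}\,G_H$. With bars denoting suprema up to time $t$, it follows that

$$
\begin{aligned}
\bar A&\le B+\sqrt{20}\,[\log(\bar H/H_0)+\nu/\mu]+\rho_A\bar Y/\mu,\\
\bar Y&\le B+(d\bar A+1/f)/e,\\
\bar H&\le B+(cB\bar A^2+\rho_H\bar Y)/\nu .
\end{aligned}
$$

Now $\rho_Ad/(\mu e)=1/400$, so $\bar A\le C+C\log(1+\bar A)+\bar A/400$ with $C$ independent of $t$. This bounds $\bar A$, and hence $\bar Y$ and $\bar H$. The solution is global and (H) holds.

## Appendix B: Range of influence

From now on $C$ may depend on the system, the ensemble and the thresholds, but not on the ring length or the realization. The data (3) have uniformly bounded derivatives of each order. By (H) and parabolic regularity, so do the solutions.

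**Lemma 1.** *Let $w$ be the difference of two such solutions or their forward time translates, or a bounded solution of the equation linearized about one of them. Then*

$$|w(x,t)|\le C\mathrm e^{Ct}\sup_y\mathrm e^{-|x-y|}|w(y,0)|.\tag{B1}$$

*For $t\ge1/4$ the same bound holds for derivatives of any fixed order.*

*Proof.* This is the standard weighted estimate; compare Ref. [12]. We have $w_t=Dw_{xx}+Qw$, where $Q$ and its derivatives are bounded. The heat flow with diffusivity $D_i$ multiplies $\cosh(\cdot-x)$ by $\mathrm e^{D_it}$. Duhamel's formula and Gronwall's inequality in the norm $\sup_y|w(y)|/\cosh(y-x)$ give (B1). Interior parabolic estimates give the derivatives. ∎

The bound on third derivatives and the inverse function theorem have two further consequences.

* Critical points with $q>b/4$ are at least $1/C$ apart. A rectangle with sides at least 1 therefore contains at most $C$ of them per unit area.
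* A critical point with $q>b/2$ persists, and is locally unique, under a small $C^2$ perturbation of $A$. Its position and its value of $q$ change by at most $C$ times the size of the perturbation.

## Appendix C: Small shifts in time

**Lemma 2.** *On a ring of integer length $\ell\ge3$, let $R\ge1$ and $0\le s\le1$. Two solutions $\mathbf P,\mathbf P'$, each distributed according to (3), can be coupled so that*

$$\Pr\big(\|\mathbf P(\cdot,s)-\mathbf P'(\cdot,0)\|_\infty>\mathrm e^{-R}\big)\le Cs\ell R^{10}.$$

The proof integrates by parts in the low modes and discards the high ones. Related splittings appear in work on ergodicity and quasi-invariant measures [13].

*Proof.* Write $U=\mathbf P(\cdot,0)$ and $V=DU_{xx}+\mathbf F(U)$. We first expand $V$ in the form (3).

The 4-periodic functions with finite norm $\sum_k\mathrm e^{\sqrt{|k|}}|\hat g_k|$, where $\hat g_k$ are the Fourier coefficients, form a Banach algebra because $\sqrt{|k|}$ is subadditive. This algebra contains the periodization $\tilde\chi$ of $\chi$ and the functions $g_j=\sum_ka_k\xi_{jk}e_k$, together with their first two derivatives. Their norms are bounded uniformly for $|\xi_{jk}|\le2$. The periodic function

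$$U_j(y)=\mathbf P_*+\kappa\sum_{i=-1}^1\tilde\chi(y-i)\,g_{j+i}(y-i)$$

equals $U(j+y)$ for $|y|\le1$. For small $\kappa$ the Taylor series of $\mathbf F(U_j)$ about $\mathbf P_*$ converges in the algebra. Hence $V_j=DU_j''+\mathbf F(U_j)$ has bounded norm. Also $V(x)=\sum_j\chi(x-j)V_j(x-j)$.

Write $V_j=\kappa\sum_ka_kX_{jk}(\xi)e_k$. Then

$$|X_{jk}|\le C(1+|k|)^4,\qquad\sum_{|k|>R^2}a_k|X_{jk}|\le C\mathrm e^{-R},\qquad\Big|\frac{\partial X_{jk}}{\partial\xi_{jk}}\Big|\le C(1+k^2).\tag{C1}$$

The first two bounds follow from the norm bound. The third holds because $\partial U_j/\partial\xi_{jk}=\kappa a_k\tilde\chi e_k$, so that $\|\partial V_j/\partial\xi_{jk}\|_\infty\le C\kappa a_k(1+k^2)$.

For laws of continuous functions on the ring, let $\operatorname{dist}$ be the Wasserstein metric with cost $\min\{1,\mathrm e^R\|\cdot\|_\infty\}$. It is at most the total variation distance. Let $\Phi_t$ be the flow of (2), so that $\Phi_\theta U=U+\theta V+O(\theta^2)$ uniformly.

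Define $U_\theta$ by replacing $\xi_{jk}$ with $\xi_{jk}+\theta X_{jk}(\xi)$ in (3), for $|k|\le R^2$ only. The second bound in (C1) gives

$$\operatorname{dist}(\Phi_\theta U,U_\theta)\le C\theta+o(\theta).$$

Now condition on the coefficients with $|k|>R^2$. The replacement is a smooth near-identity change of finitely many variables. It changes their joint density $\Pi$ by $-\theta\operatorname{div}(\Pi X)+o(\theta)$ in $L^1$, uniformly in the conditioning. By (C1),

$$\|\operatorname{div}(\Pi X)\|_1\le\sum_{j=1}^{\ell}\sum_{|k|\le R^2}\Big(\sup\Big|\frac{\partial X_{jk}}{\partial\xi_{jk}}\Big|+\|\varrho'\|_1\sup|X_{jk}|\Big)\le C\ell R^{10}.$$

Therefore $\operatorname{dist}(\Phi_\theta U,U)\le C\ell R^{10}\theta+o(\theta)$.

By (B1), $\Phi_t$ has a bounded Lipschitz constant for $t\le1$. The triangle inequality gives

$$\operatorname{dist}(\Phi_sU,U)\le Cn\operatorname{dist}(\Phi_{s/n}U,U).$$

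Letting $n\to\infty$ yields $\operatorname{dist}(\Phi_sU,U)\le Cs\ell R^{10}$. Take an optimal coupling and apply Markov's inequality. ∎

## Appendix D: Proof of Theorem 1

Set $\eta=L^{-10}$, $h=L^{-3}$ and $R=C_0L^{1/20}$. Choose $C_0$ so large that the factor $C\mathrm e^{Ct}$ in (B1), multiplied by $\mathrm e^{-R}$, is $o(\eta)$ for $t\le L^{1/20}+2$.

**Independent small rings.** For $0\le i<M$, let $\mathbf P^i$ be the $\ell$-periodic solution whose coefficients agree with those of $\mathbf P$ for $i\ell\le j<(i+1)\ell$. Apply the recording rule to its spikes in one period, and call the surviving times its *events*. The $M$ event sequences are independent and identically distributed.

Call a small ring *borderline* if, during $1/2\le t\le L^{1/20}+2$, it has either

* a critical point with $|q-b|\le\eta$, or
* two critical points with $q>b/2$ whose time difference is within $\eta$ of $\delta$.

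Restrict $b$ to a compact interval of $(0,\infty)$. In each realization the $M$ rings contain at most $CL^{21/10}$ relevant points and pairs. Each excludes a set of $b$ of length at most $2\eta L^{3/4}$. Thus

$$\int\Pr(\text{some ring is borderline})\,db\le CL^{-7}.$$

Multiply by $L^5$ and sum over $L$. It follows that, for almost every $b$, this probability is at most $L^{-5}$ for all large $L$. Fix such a $b$.

Suppose a ring that is not borderline is perturbed by $o(\eta)$ in $C^2$. By Appendix B its spikes are preserved and move by $o(\eta)$. The relation $|t-t'|<\delta$ between spikes is also preserved. Events are the earliest times in the chains formed by this relation, so they too are preserved and move by $o(\eta)$.

By Lemma 1, $\mathbf P$ and $\mathbf P^i$ differ by $o(\eta)$ in $C^2$ on $[i\ell+R+2,(i+1)\ell-R-2]$. During $W$, slightly enlarged, the remaining parts of the arcs contain at most

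$$C(MR+\ell)|W|\le CL^{19/20}|W|$$

spikes of either solution. Adding or deleting one spike changes at most two recorded times. Hence the recorded spikes in each arc can be paired with the events of its small ring, with time errors below $\eta$. The expected total number of exceptions is at most $CL^{19/20}|W|$.

**Uniform times within a bin.** Delay all events of each small ring by a single uniform variable on $[0,h]$, independently for different rings. The delayed events of one ring have mean density

$$\phi(t)=\mathbb E\sum_{\text{events }t'}h^{-1}\mathbf 1_{[0,h]}(t-t').$$

For $0\le s\le\delta$, use the coupling of Lemma 2 and propagate it with Lemma 1. Except with probability $C\delta\ell R^{10}+L^{-5}$, the events of one copy, shifted by $-s$, match those of the other within $\eta$. Each matched pair contributes at most $2\eta/h$ to the $L^1$ difference of the sums, and there are at most $C\ell|W|$ events. Therefore

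$$\int_W|\phi(t+s)-\phi(t)|\,dt\le C\ell|W|\big(\delta\ell R^{10}+L^{-5}+\eta/h\big)\le C\ell|W|L^{-3/20}.$$

Put $p_I=\int_I\phi$. Averaging over $s$ gives

$$\sum_I\int_I|\phi-p_I/\delta|\,dt\le C\ell|W|L^{-3/20}.\tag{D1}$$

Events of one ring are at least $\delta$ apart. So each ring has at most one delayed event in $I$, and it has one with probability $p_I$. By maximal coupling, performed independently for each ring, replace that time by a uniform time in $I$. By (D1) the expected total number of times altered is at most $CL^{17/20}|W|$.

We obtain an *ideal sample*. In bin $I$, each arc independently carries a point with probability $p_I$, at a uniform time. Place this point at the left end of its arc.

Paired ideal and recorded points differ in time by at most $2h$. Break any pair whose ideal point is within $2h$ of a bin edge or within $4h$ of another ideal point of its bin. This breaks at most $CM^2h|W|/\delta^2\le CL^{3/10}|W|$ pairs on average. The two ends of the window cost at most $CM$ more. The remaining pairs preserve bins and time order. If $r_I$ counts the unpaired points of either kind in $I$, then

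$$\mathbb E\sum_Ir_I\le CL^{19/20}|W|.\tag{D2}$$

**Statistics of the ideal sample.** Denote its count and distance by $n'_I$ and $K'_I$. Given $n_I'=n\le M$, the times are uniform order statistics. The scaled gaps therefore have the law of $nE_i/(E_0+\dots+E_n)$, with independent unit exponentials $E_i$. The arcs, read in time order, are drawn without replacement, independently of the times.

The factor $n/(E_0+\dots+E_n)$ tends to 1. Once it is removed, the indicators that two nonoverlapping vectors lie in a given box have covariance $O(1/M)$. Each empirical frequency thus has variance $O(1/n+1/M)$, and its mean tends to the required value. The limiting distribution function is continuous, so the convergence is uniform over boxes. Consequently

$$\mathbb E[K_I'\mid n_I'=n]=o(1)\quad\text{uniformly for }L^{1/10}\le n\le M.\tag{D3}$$

**Transfer to the spikes.** Call $I$ good if $n'_I\ge L^{1/10}$ and $r_I\le L^{-1/120}n'_I$. In a good bin $n_I/n_I'=1+o(1)$. An unpaired point affects at most $m+1$ vectors, so all but a fraction $o(1)$ of the vectors are paired. Their scaled positions differ by $O(\ell/L)$. Their scaled gaps satisfy $g=(n_I/n_I')g'+O(Mh/\delta)$. Hence $K_I\le K'_I+o(1)$. By (D2) and (D3), good bins contribute $o(\mathbb EN+L^{19/20}|W|)$ to $\mathbb E\sum_I n_IK_I$.

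In any other bin, $n_I\le L^{1/10}+2L^{1/120}r_I$. There are at most $CL^{3/4}|W|$ bins, so these contribute at most

$$C\big(L^{17/20}+L^{115/120}\big)|W|=o(L^{29/30}|W|).$$

Finally, $n_I'$ is binomial and $|n_I-n_I'|\le r_I$, so

$$\mathbb E|n_I-\mathbb En_I|\le2\mathbb Er_I+(\mathbb En'_I)^{1/2}\le2\mathbb Er_I+L^{-1/10}\mathbb En'_I+L^{1/10}.$$

Summing over $I$ and using (D2) proves (4). The last assertion of the theorem follows from Markov's inequality. ∎

## Appendix E: Proof of Theorem 2

Constants may now depend on $W$.

**Positive rate.** Suppose some coefficients produce a spike in the interior of $W$. By Lemma 1 the solution depends continuously on the coefficients, locally in $C^2$ and in the product topology. Restricting finitely many coefficients to suitable intervals therefore forces a spike in a fixed box of width less than 1, whatever the other coefficients are. This has positive probability, independent of large $L$. The $L$ integer translates of the box give at least $L/C$ spikes on average. It remains to show that few are unrecorded.

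**Sensitivity of spike times.** Let $w$ solve the linearized equation, and let $z=(x,t)$ be a spike. Differentiating $\nabla A=0$ shows that the first variation of $t$ is

$$\beta_1\,\partial_xw_A(z)+\beta_2\,\partial_tw_A(z),\qquad\beta_2=-[(\nabla^2A)^{-1}]_{tt}>0,$$

with $\beta_1,\beta_2$ bounded. Eliminating $\partial_tw_A$ by the linearized equation, we write this variation as $\langle\zeta_z,w(\cdot,t)\rangle$. The distribution $\zeta_z$ is supported at $x$. It is nonzero because it contains the term $\beta_2D_A\partial_x^2w_A$.

We claim that there is an integer $n_0$ with the following property for all $L\ge n_0$. Let $z,z'$ be distinct spikes with $x\in[0,1]$, $t\in W$, $|x-x'|\le2\ell+2$ and $|t-t'|\le1/n_0$. Then

$$\Big|\frac{\partial(t-t')}{\partial\xi_{jk}}\Big|\ge\frac1{n_0}\quad\text{for some coefficient with }|j|,|k|\le n_0.\tag{E1}$$

If not, take counterexamples with $n_0\to\infty$. Along a subsequence all coefficients converge, and by Lemma 1 the solutions converge locally to a solution on the line. The point $z$ converges to a critical point with $q\ge b$. There are two possibilities for $z'$.

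* It converges to a point with $t'=t$. Then $x'\ne x$, by the separation in Appendix B. Put $\zeta=\zeta_z-\zeta_{z'}$.
* It recedes to infinity. Since $\ell\ll L$, it recedes from all periodic copies of any fixed $j$. By Lemma 1 each derivative $\partial t'/\partial\xi_{jk}$ tends to zero. Put $\zeta=\zeta_z$.

In both cases $\zeta\neq0$. Yet $\langle\zeta,w(\cdot,t)\rangle=0$ whenever $w(\cdot,0)$ equals $\chi(\cdot-j)e_k(\cdot-j)$ in one component and zero in the others.

Solve the adjoint equation $-\psi_s=D\psi_{xx}+\mathbf F'(\mathbf P)^{\mathsf T}\psi$ from $\psi(t)=\zeta$ down to $s=0$. For $s<t$ the solution is smooth and rapidly decreasing, and $\langle\psi,w\rangle$ is conserved. Thus every Fourier coefficient of $\chi(\cdot-j)\psi(0)$ vanishes, for every $j$. Hence $\psi(0)=0$.

This contradicts backward uniqueness [14], whose proof here is short. In reversed time, $\dot\psi=-\mathcal A\psi+g$ with $\mathcal A=-D\partial_x^2$ and $\|g\|\le C\|\psi\|$ in $L^2$. While $\psi\ne0$, the quotient $\Omega=\langle\mathcal A\psi,\psi\rangle/\|\psi\|^2$ obeys

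$$\tfrac12\dot\Omega=\frac{-\|(\mathcal A-\Omega)\psi\|^2+\langle(\mathcal A-\Omega)\psi,g\rangle}{\|\psi\|^2}\le\frac{C^2}{4}.$$

The derivative of $\log\|\psi\|$ is at least $-\Omega-C$, so $\psi$ cannot reach zero in finite time. This proves (E1).

**Near coincidences.** Fix two unit intervals meeting the same arc. By translation invariance take the first to be $[0,1]$. Freeze all coefficients but one, $y=\xi_{jk}$ with $|j|,|k|\le n_0$. For bounded times, the first two $y$-derivatives of the solution are bounded, with their space-time derivatives, uniformly in $L$.

Consider a pair of spikes that satisfies (E1) for this coefficient. By the implicit function theorem it continues uniquely over a $y$-neighborhood of fixed size. Along the continuation, $q>b/2$ at both points and $|\partial_y(t-t')|\ge1/(2n_0)$.

Partition $[-1,1]$ into a fixed number of intervals shorter than this size. By Appendix B, each interval carries at most $C$ such continued pairs. For each pair, $|t-t'|\le\delta$ holds on a set of $y$ of length at most $4n_0\delta$. Integrate against the bounded density $\varrho$, and sum over the finitely many coefficients in (E1). The expected number of pairs with $|t-t'|\le\delta$ in the two unit intervals is then at most $C\delta$.

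There are at most $CL\ell$ choices of the two intervals. The expected number of unrecorded spikes is therefore at most $CL\ell\delta\le CL^{7/20}$. This gives the lower bound on the recorded rate. Adding the unrecorded spikes to $r_I$ preserves (D2), so the rest of Appendix D applies to all spikes. ∎

**Small perturbations take the form (3).** Let $\mathbf F(\mathbf P_*)=0$. By analytic smoothing [15], at a fixed short time $\mathbf P-\mathbf P_*$ extends to a fixed complex strip, with a bound that tends to zero with the supremum norm of the initial perturbation. Multiply it by a cutoff of Gevrey class $5/4$ that equals 1 on $[j-1,j+1]$ and is supported in $(j-2,j+2)$. The coefficients of the product in the basis $e_k(x-j)$ are $o(1)\exp(-|k|^{2/3})$, uniformly in $j$. They are thus at most $\kappa a_k$ for a small enough perturbation. Summing against $\chi(x-j)$ gives (3) with $|\xi_{jk}|\le1$.
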